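# Existence of the descendants of supersymmetric type I backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which cases in the classification of supersymmetric type I backgrounds are realised by solutions of the field equations. Gauge fields are included, so $H$ need not be closed, and nothing is assumed about the holonomy. Of the 55 cases with $L\le 8$ parallel spinors that the Killing spinor equations allow, exactly 29 occur. For non-compact isotropy groups, the number $N$ of supersymmetries has the parity of $L$ if $L=3,5,6$, equals 4 or 8 if $L=8$, and is unrestricted if $L=1,2,4$. For $SU(3)$ only $N=2,4$ occur, and for $SU(2)$ seven of the nineteen cases survive. We construct a solution with $F=dH=0$ for every surviving case. One of these has holonomy exactly $\mathbb R^8$ and $N=4$, which corrects an earlier statement on the reduction of holonomy.

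## 1 Introduction

The Killing spinor equations of type I and heterotic supergravity were solved by Gran, Lohrmann and Papadopoulos [1] and by Gran, Papadopoulos, Roest and Sloane [2]. The gaugino equation was added in [3], and the subject is reviewed in [5]. One first finds the space $\mathcal P^+$ of solutions of the gravitino and gaugino equations, which we call parallel spinors. According to [2], its isotropy group $G$ in $Spin(9,1)$ and its dimension $L$, given in parentheses, are one of

$$Spin(8-L)\ltimes\mathbb R^8\ \ (L=1,\dots,6),\qquad \mathbb R^8\ (8),\qquad G_2\ (2),\qquad SU(3)\ (4),\qquad SU(2)\ (8),\qquad \{1\}\ (16).\tag{1.1}$$

The dilatino equation then selects the subspace $\mathcal K\subseteq\mathcal P^+$ of Killing spinors, of dimension $N$. Backgrounds with $N<L$ are called descendants. The *type* of a background consists of $G$ and the orbit of $\mathcal K$ under the group $\Sigma$ of transformations of $\mathcal P^+$ induced by $Spin(9,1)$. The main result of [2] is that for $L\le8$ the Killing spinor equations allow every $0<N\le L$. They fall into 55 cases, a few of which depend on a parameter.

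Whether a solution of each type exists is a separate problem, raised in [3]. The available restrictions assume $dH=0$. For $L=16$ the solutions are classified [6]. For compact $G$, Papadopoulos [4] solved the dilatino equation for each possible algebra of parallel vector fields. He was left with $N=1,2$ for $G_2$, with $N=1,2,4$ for $SU(3)$, and with $N=2,4,6,8$ for $SU(2)$. For non-compact $G$, it was argued in [2] that descendants require the holonomy to be a proper subgroup of $G$, and the pattern of reductions was left open. Later work [4, 5] treats these descendants as special cases of geometries with fewer parallel spinors, which does not decide whether they exist.

In this paper we settle the existence problem. We shall show the following.

*Every simply connected supersymmetric solution of type I supergravity, coupled to arbitrary gauge fields, has one of the types in table 1. Conversely, each of these types is realised, with exactly the stated $L$ and $N$, by a solution with $F=0$ and $dH=0$.*

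| $G$ | $L$ | $N$ that occur | types | cases in [2] |
|---|---|---|---|---|
| $Spin(7)\ltimes\mathbb R^8$ | 1 | $1$ | 1 | 1 |
| $SU(4)\ltimes\mathbb R^8$ | 2 | $1,2$ | 2 | 2 |
| $Sp(2)\ltimes\mathbb R^8$ | 3 | $1,3$ | 2 | 3 |
| $(SU(2)\times SU(2))\ltimes\mathbb R^8$ | 4 | $1,2,3,4$ | 4 | 4 |
| $SU(2)\ltimes\mathbb R^8$ | 5 | $1,3,5$ | 3 | 5 |
| $U(1)\ltimes\mathbb R^8$ | 6 | $2,4,6$ | 3 | 6 |
| $\mathbb R^8$ | 8 | $4,8$ | 2 | 8 |
| $G_2$ | 2 | $1,2$ | 2 | 2 |
| $SU(3)$ | 4 | $2_a,2_b,4$ | 3 | 5 |
| $SU(2)$ | 8 | $2,4_a,4_b,4_c,6_a,6_b,8$ | 7 | 19 |
| $\{1\}$ | 16 | $8,10,12,14,16$ | see [6] | |

*Table 1: The types realised by solutions. Subscripts distinguish orbits of $\Sigma$ and are defined in sections 4 and 5. The last row is known.*

This goes beyond the earlier work in four respects. It determines the non-compact descendants. It removes the $N=1$ descendant of $SU(3)$ allowed in [4]. The restrictions hold for $dH\neq0$, and in particular no solution has seven supersymmetries; the arguments against $N=7$ in [2, 3] assume closed $H$. Finally, the list is shown to be sharp.

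The restrictions follow from one property: on a solution, the dilatino operator maps parallel spinors to parallel spinors of the opposite chirality and squares to zero on them. The identities behind this are integrability conditions of a familiar kind [1, 8, 9]. That the image of a parallel spinor is parallel was noticed for heterotic horizons in [7]. The examples are null gauged WZW models [10], a special case of the dressing cosets of [11], on which the dilatino operator reduces to a cubic term of Kostant type [12]. As we need their exact numbers of parallel spinors, we derive their properties directly.

Section 2 sets up the equations. Sections 3 to 5 prove the restrictions, and section 6 constructs the examples. Section 7 concerns the reduction of holonomy, and section 8 contains our conclusions. The integrability conditions are derived in appendix A and the geometry of the gauged models in appendix B.

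## 2 Preliminaries

### 2.1 Field equations

The spacetime is connected and simply connected. We identify vectors with one-forms, and a $p$-form $\alpha$ with the Clifford element $\frac1{p!}\alpha_{A_1\dots A_p}\Gamma^{A_1\dots A_p}$. The Killing spinor equations are

$$\hat\nabla_A\epsilon\equiv\big(\nabla_A-\tfrac14 i_AH\big)\epsilon=0,\qquad F\epsilon=0,\qquad \mathcal A\epsilon\equiv\big(d\Phi-\tfrac12H\big)\epsilon=0 .\tag{2.1}$$

The Bianchi identity is

$$dH=c(F\wedge F),\tag{2.2}$$

where $c$ is an invariant symmetric form on the gauge algebra, of any signature. This includes the heterotic system in which the tangent bundle connection in the anomaly is treated as an independent gauge field. The field equations are $E=\mathcal Y=Z=0$, where

$$\begin{aligned}
E_{AB}&=R_{AB}+2\nabla_A\partial_B\Phi-\tfrac14H_{ACD}H_B{}^{CD}+c(F_{AC},F_B{}^C)+\tfrac12e^{2\Phi}\nabla^C\big(e^{-2\Phi}H_{CAB}\big),\\
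\mathcal Y_B&=e^{2\Phi}D^A\big(e^{-2\Phi}F_{AB}\big)+\tfrac12H_{BCD}F^{CD},\\
Z&=\nabla^2\Phi-2|d\Phi|^2+\tfrac1{12}H_{ABC}H^{ABC}-\tfrac14c(F_{AB},F^{AB}).
\end{aligned}\tag{2.3}$$

### 2.2 Parallel spinors

Let $S=S^+\oplus S^-$ be the space of Majorana spinors. It has an invariant symmetric form $B$ that pairs $S^+$ with $S^-$. Vectors are self-adjoint for $B$, and three-forms are skew-adjoint.

The current $\kappa_A=B(\psi,\Gamma_A\psi)$ of a non-zero chiral spinor is a non-zero null vector, and the vectors that annihilate $\psi$ are its multiples. Hence $B(\psi,t\psi)\ne0$ for timelike $t$. For null $v$, $B(\psi,v\psi)=0$ if and only if $v\psi=0$. For a null vector $X$ we write $\ker X=\Delta^+\oplus\Delta^-$ with $\Delta^\pm\subset S^\pm$. These are the two half-spin representations of the transverse $Spin(8)$.

Although supersymmetry parameters lie in $S^+$, we use the space $\mathcal P=\mathcal P^+\oplus\mathcal P^-$ of solutions of the first two equations in (2.1) of *both* chiralities. Fix a point. Let $\mathfrak h\subseteq\mathfrak{spin}(9,1)$ be generated by the holonomy algebra of $\hat\nabla$ and by the parallel transports to this point of the two-form components of $F$. Then $\mathcal P$ is the space $S^{\mathfrak h}$ of spinors annihilated by $\mathfrak h$, and $\mathfrak h$ lies in the Lie algebra of $G$.

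If $\mathfrak h$ fixes a timelike vector $t$, then $\mathcal P^-=t\mathcal P^+$, and $B$ identifies $\mathcal P^-$ with the dual of $\mathcal P^+$.

If $L=16$, then $F=0$, $dH=0$ and $\hat R=0$. The supersymmetric solutions of this kind have $N=8,10,12,14$ or $16$, and all these values occur [6, 2]. From now on $L\le8$ and $N\geq1$.

### 2.3 The dilatino operator

In appendix A we show that (2.2) implies, for every $\epsilon\in\mathcal P$,

$$\hat\nabla_A(\mathcal A\epsilon)=\tfrac12E_{AB}\Gamma^B\epsilon,\qquad F\mathcal A\epsilon=\mathcal Y_B\Gamma^B\epsilon,\qquad 2\mathcal A^2\epsilon=\big(\tfrac12E^A{}_A+E_{AB}\Gamma^{AB}-Z\big)\epsilon .\tag{2.4}$$

On a solution we therefore have

$$\mathcal A:\ \mathcal P^\pm\to\mathcal P^\mp,\qquad \mathcal A^2|_{\mathcal P}=0,\qquad \mathcal K=\ker\mathcal A|_{\mathcal P^+}.\tag{2.5}$$

The restrictions are linear algebra at one point.

There is a converse, which we use for the examples. Suppose that $F=dH=0$, that $\mathfrak h$ fixes a timelike vector $t$, and that $\mathcal A$ preserves $\mathcal P\ne0$. A vector that annihilates both $\epsilon\neq0$ and $t\epsilon$ has zero norm and is orthogonal to $t$, so it vanishes. Thus (2.4) gives $E=0$, and then $\mathcal A^2=-Z/2$ on $\mathcal P$. If there is a Killing spinor, $Z=0$ as well and all field equations hold.

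## 3 The descendants of the non-compact groups

Here $\mathcal P^+\subseteq\Delta^+$ for an $\mathfrak h$-invariant null vector $X$. The group $\Sigma$ is transitive on the $N$-planes of $\mathcal P^+$, so the type is fixed by $(L,N)$.

### 3.1 $L=3,5,6$

We show that $L-N$ is even.

First suppose that $\mathfrak h$ fixes a timelike vector. By (2.5) and the duality of $\mathcal P^\pm$, the space $\mathcal K$ is the radical of the bilinear form $B(\epsilon,\mathcal A\epsilon')$ on $\mathcal P^+$. As $H$ is skew-adjoint,

$$B(\epsilon,\mathcal A\epsilon)=d\Phi(\kappa(\epsilon)),\tag{3.1}$$

and $\kappa(\epsilon)$ is a non-zero multiple of $X$ for every non-zero $\epsilon\in\mathcal P^+$. Applied to a Killing spinor, (3.1) gives $d\Phi(X)=0$. The form is therefore skew-symmetric, and its rank $L-N$ is even.

Next suppose that $\mathfrak h$ fixes no timelike vector. Then $\mathcal P^-\subseteq\Delta^-$, since otherwise the current of a spinor in $\mathcal P^-$ would be an invariant null vector independent of $X$. If $\mathcal P^-=0$, then (2.5) gives $N=L$.

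If $\mathcal P^-\ne0$, the image of $\mathfrak h$ in $\mathfrak{spin}(8)$ fixes a non-zero spinor in each of $\Delta^\pm$. It lies in $\mathfrak g_2$ and acts on $\Delta^+\cong\mathbb O$ by derivations. Null rotations act trivially on $\ker X$, so $\mathcal P^+$ is the common kernel of these derivations. This is a subalgebra of the octonions, of dimension $1,2,4$ or $8$. So this case does not arise for $L=3,5,6$.

### 3.2 $L=8$

We show that $N=4$ or $8$. Now $\mathfrak h$ is a non-zero algebra of null rotations, so $\mathcal P=\ker X$. Choose a null vector $X'$ with $X\cdot X'=1$, so that $S=\ker X\oplus\ker X'$.

For a transverse form $\alpha$, the element $X\wedge\alpha$ annihilates $\ker X$, the element $X'\wedge\alpha$ maps it to $\ker X'$, and $X\wedge X'\wedge\alpha$ acts on it as $\pm\alpha$. Since $\mathcal A$ preserves $\ker X$, it follows that

$$\mathcal A|_{\mathcal P}=w+T\tag{3.2}$$

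for a transverse vector $w$ and a transverse three-form $T$. The Clifford algebra of $\mathbb R^8$ acts faithfully on $\ker X$. Separating $(w+T)^2=0$ by degree gives $i_wT=0$ and $T^2=-|T|^2=-|w|^2$.

If $w=0$, then $T=0$ and $N=8$. Otherwise $\mathcal K$ is the $(-1)$-eigenspace of the involution $wT/|w|^2$ on $\Delta^+$. This involution is a four-form, hence traceless on $\Delta^+$, and $N=4$.

The results of this section in fact need only the Bianchi identity. One Killing spinor and (2.4) imply $E_{AB}=\alpha_AX_B$ and $\mathcal Y_B\propto X_B$. So $\mathcal A$ maps $\mathcal P\cap\ker X$ into $\mathcal P$, and $\mathcal A^2$ acts on this space as a scalar, which must vanish. Nothing else was used.

## 4 The descendants of $G_2$ and $SU(3)$

We begin with an argument that applies to all three compact groups. The $G$-invariant vectors form a Lorentzian space $\Xi$ of dimension 3, 4 or 6, and $\mathcal P$ is the space of all $G$-invariant spinors. Since $\mathcal A$ preserves $\mathcal P$, we have $g\mathcal Ag^{-1}=\mathcal A$ on $\mathcal P$ for $g\in G$. Averaging over $G$ gives

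$$\mathcal A|_{\mathcal P}=v+T,\tag{4.1}$$

where $v\in\Xi$ is the projection of $d\Phi$ and $T$ is an invariant three-form. The self-adjoint and skew-adjoint parts of $\mathcal A^2=0$ are

$$T^2=-|v|^2,\qquad vT+Tv=0\qquad\text{on }\mathcal P .\tag{4.2}$$

There are three cases.

**(i) $v=0$.** Then $\mathcal K$ is the radical of the skew form $B(\epsilon,T\epsilon')$ on $\mathcal P^+$, so $L-N$ is even.

**(ii) $|v|^2\ne0$.** By (4.2), $vT/|v|^2$ is an involution, and $\mathcal K$ is its $(-1)$-eigenspace. On $\mathcal P^+$ it is the composition of a skew map $\mathcal P^+\to(\mathcal P^+)^*$ with a symmetric map $(\mathcal P^+)^*\to\mathcal P^+$. It is therefore traceless, and $N=L/2$. This extends the projector argument used for group manifolds in [6].

**(iii) $v$ is null and non-zero.** If $\epsilon\in\mathcal K$, then $B(\epsilon,v\epsilon)=0$, so $v\epsilon=0$. Conversely, let $\epsilon\in\mathcal P^+\cap\ker v$. Since $\Xi$ contains a vector not orthogonal to $v$, we can write $\epsilon=v\chi$ with $\chi\in\mathcal P^-$. By (4.2),

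$$B(T\chi,vT\chi)=-B(\chi,TvT\chi)=B(\chi,vT^2\chi)=0 .\tag{4.3}$$

Hence $T\epsilon=-vT\chi=0$. Thus $\mathcal K=\mathcal P^+\cap\ker v$, and again $N=L/2$.

For $G_2$ this leaves $N=1,2$, with one orbit each. For $SU(3)$ it leaves $N=2,4$. In that case $\mathcal P^+=\mathbb C^2$ and $\Sigma=SL(2,\mathbb C)\times U(1)$, and there are two orbits of two-planes. The complex lines, which we call $2_a$, are annihilated by a null vector. The totally real planes, $2_b$, are not.

The $N=1$ branch for $SU(3)$ in [4] solves the algebraic dilatino equation but not (4.2). For example, for abelian isometries it requires $f^a\partial_a\Phi\ne0$ or $\mu f_a\neq0$, in the notation of that paper, and both quantities must vanish if $\mathcal A^2=0$.

## 5 The descendants of $SU(2)$

Here $\Xi=\mathbb R^{5,1}$. After a rescaling, the three invariant two-forms of $\Xi^\perp$ act on $\mathcal P$ as unit quaternions $J_r$, with $J_1J_2=J_3$. They commute with the Clifford algebra $Cl(\Xi)$. The algebra $Cl(\Xi)\otimes\mathbb H$ is simple, so it acts faithfully on $\mathcal P$.

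We have $\mathcal P^+=\mathbb H^2$ and $\Sigma=SL(2,\mathbb H)\times SU(2)$, where the second factor rotates the $J_r$. The quaternionic lines in $\mathcal P^+$ are the spaces $\mathcal P^+\cap\ker X$ with $X\in\Xi$ null.

Equation (4.1) becomes $\mathcal A=v+h+u^rJ_r$, with $h\in\Lambda^3\Xi$ and $u^r\in\Xi$. Its square is

$$\mathcal A^2=(v+h)^2-u^r\cdot u^r+2\sum_{(rst)\ \rm cyclic}\big(v\cdot u^r+i_{u^r}h+u^s\wedge u^t\big)J_r .\tag{5.1}$$

So if $\mathcal A^2$ is a scalar, and in particular if it vanishes,

$$v\cdot u^r=0,\qquad i_{u^r}h=-u^s\wedge u^t .\tag{5.2}$$

Let $U$ be the span of the $u^r$. It cannot be two-dimensional, since we could then rotate to $u^3=0$, and (5.2) would give $u^1\wedge u^2=0$.

### 5.1 $\dim U\le1$

Rotate so that $\mathcal A=v+h+uJ_3$. Then $\mathcal K$ is a complex subspace with respect to $J_3$. We show that $N\ge4$.

If $v\ne0$, then $N=4$ by section 4. So let $v=0$, in which case $uh+hu=0$ and $h^2=|u|^2$.

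- If $u=0$, then $\mathcal K$ is quaternionic, and $N=4$ or $8$.
- If $u$ is null and non-zero, the computation (4.3) applies with $(u,h)$ in place of $(v,T)$. It gives $\mathcal P^+\cap\ker u\subseteq\mathcal K$.
- If $|u|^2\ne0$, then $\mathcal K$ is the $(+1)$-eigenspace of the involution $J_3uh/|u|^2$. This anticommutes with $J_1$, so $N=4$.

A complex two-plane is either a quaternionic line, or has a complex basis that is also a quaternionic basis of $\mathbb H^2$. Each possibility is one orbit of $\Sigma$, and we call them $4_a$ and $4_b$. Complex hyperplanes are dual to complex lines and form one orbit, $6_a$. The remaining possibility is $N=8$.

### 5.2 $\dim U=3$

Contracting (5.2) with $u^r$ shows that the $u^r$ are mutually orthogonal. This remains true after any rotation, so their Gram matrix is a multiple of the identity. The multiple is positive because $\Xi$ is Lorentzian. Write $u^r=\frac a2e^r$ with $e^r$ orthonormal and $a>0$. Then (5.2) gives $v\in U^\perp=\mathbb R^{2,1}$ and $h=-\frac a2e^{123}+\mu\nu$, where $\nu$ is the volume element of $U^\perp$ and $\nu^2=1$. Hence

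$$\mathcal A=v+\mu\nu-a\,e^{123}\tau,\qquad \tau=\tfrac12(1+\tau_1+\tau_2+\tau_3),\qquad \tau_r=e^{st}J_r\quad(rst\ \text{cyclic}).\tag{5.3}$$

The $\tau_r$ are commuting involutions with product $-1$, so $\tau^2=1$. They preserve $\mathcal P^+\cap\ker X$ for each null $X\in U^\perp$. They are traceless there, because each anticommutes with some $J_s$. So on this four-dimensional space $\tau$ has eigenvalue $+1$ three times and $-1$ once.

Now $\mathcal A^2=|v|^2+\mu^2-a^2+2\mu v\nu$, which vanishes in two cases. We orient $\nu$ so that the chirality operator $e^{123}\nu$ equals $1$ on $\mathcal P^+$.

If $v=0$ and $\mu=\pm a$, then $e^{123}\mathcal A=a(\tau\pm1)$ on $\mathcal P^+$. Thus $\mathcal K$ is either the two-dimensional space $\tau=-1$, which is type $2$, or the six-dimensional space $\tau=1$, which we call $6_b$.

If $\mu=0$ and $|v|^2=a^2$, the dilatino equation reads $a^{-1}ve^{123}\tau\epsilon=\epsilon$. On $\mathcal P^+$, the operator $a^{-1}ve^{123}$ is a volume element of the Lorentzian plane orthogonal to $v$ and $U$. Its eigenspaces are the kernels of the two null directions $X,X'$ of that plane. With a suitable labelling,

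$$\mathcal K=\{\epsilon\in\mathcal P^+:\ X\epsilon=0,\ \tau\epsilon=\epsilon\}\oplus\{\epsilon\in\mathcal P^+:\ X'\epsilon=0,\ \tau\epsilon=-\epsilon\}.\tag{5.4}$$

The summands have dimensions 3 and 1. We call this type $4_c$.

Each of these three is a single orbit, since $\Sigma$ is transitive on orthonormal triples and quadruples of spacelike vectors in $\Xi$. They differ from the types of section 5.1. Indeed $4_c$ meets a quaternionic line in odd dimension, so it is not complex. Also $6_a$ contains the quaternionic line $\mathcal K\cap J_1\mathcal K$, whereas $6_b$ contains none, because $\tau+\sum_rJ_r\tau J_r^{-1}=2$ would equal $4$ on such a line.

This completes the proof that no type outside table 1 occurs.

## 6 Existence of the descendants

### 6.1 Two constructions

Let $\mathfrak d$ be a Lie algebra with a non-degenerate invariant inner product $\langle\,,\rangle$. Let $\mathfrak k$ be an isotropic subalgebra, and $V$ a $\mathfrak k$-invariant complement of $\mathfrak k$ in $\mathfrak k^\perp$. Assume that $V\cong\mathbb R^{9,1}$ and that $\mathfrak k$ acts faithfully on $V$ by rotations of a spacelike $\mathbb R^8$. Set $T_V(a,b,b')=\langle[a,b],b'\rangle$ on $V$, and let $z\in V$ be central in $\mathfrak d$.

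In appendix B we construct from these data a background with $F=dH=0$ such that

$$\mathfrak h=\mathfrak k,\qquad \mathcal P=S^{\mathfrak k},\qquad \mathcal A|_{\mathcal P}=z+\tfrac12T_V .\tag{6.1}$$

Every central $w\in V$ gives a covariantly constant vector field with $i_wH=0$ and $d\Phi(w)=\langle z,w\rangle$. The operator in (6.1) is $\mathfrak k$-invariant and so preserves $\mathcal P$. By section 2.3, $\mathcal A^2$ is a scalar on $\mathcal P$, and the background solves the field equations whenever $N>0$.

If $V$ is itself a metric Lie algebra on which $\mathfrak k$ acts by derivations, we take for $\mathfrak d$ the double extension $\mathfrak k\ltimes(V\oplus\mathfrak k^*)$ of [13]. Here $V\oplus\mathfrak k^*$ is the central extension of $V$ by the cocycle $\xi\mapsto\langle\xi a,b\rangle$, and the inner product pairs $\mathfrak k$ with $\mathfrak k^*$. Then $T_V$ is the structure three-form of $V$.

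The second construction adds a wave to a product solution $\mathbb R^{1,1}\times M_8$, with $H$ and $\Phi$ defined on $M_8$:

$$ds^2=2dx^+dx^-+W(dx^-)^2+ds^2(M_8),\qquad \nabla^2W-2\partial^i\Phi\,\partial_iW=0 .\tag{6.2}$$

Here $W$ is a function on $M_8$. The only field equation affected is $E_{--}=0$, and it reduces to the stated condition on $W$.

Let $X=\partial_+$. In the frame $e^-=dx^-$, $e^+=dx^++\frac12Wdx^-$, the connection changes by a multiple of $e^-\otimes(X\wedge dW)$, which acts trivially on $\ker X$. The curvature acquires the components

$$\hat R_{j-}\propto\hat\nabla_j\partial_iW\;X\wedge e^i .\tag{6.3}$$

If these do not all vanish, every parallel spinor lies in $\ker X$. So the wave replaces $\mathcal P$ by $\mathcal P\cap\ker X$ and $\mathcal K$ by $\mathcal K\cap\ker X$.

If $V$ contains a central $\mathbb R^{1,1}$ orthogonal to $z\neq0$, we may take $W=e^{2\phi}$ with $d\phi=z$. This is the profile of the NS5-brane wave in [15]. It solves (6.2), and $\hat\nabla_j\partial_iW=4Wz_iz_j\ne0$.

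### 6.2 Cahen–Wallach algebras

Let $V=\mathbb R\langle X,X'\rangle\oplus\mathbb R^8$ be the metric Lie algebra with $T_V=2X'\wedge\beta$, where $\beta\in\mathfrak{so}(8)$. Let $\mathfrak k\subset\mathfrak{so}(8)$ commute with $\beta$, and take $z=qX'$. Then $\mathcal A=X'(q+\beta)$, and

$$\mathcal P^+=(\Delta^+)^{\mathfrak k}\oplus X'(\Delta^-)^{\mathfrak k},\qquad \mathcal K=\ker(q+\beta)\big|_{(\Delta^+)^{\mathfrak k}}\oplus X'(\Delta^-)^{\mathfrak k}.\tag{6.4}$$

By triality we identify $\mathfrak{so}(8)$ with $\mathfrak{so}(\Delta^+)$. The generator of a rotation in a two-plane of $\Delta^+$ then acts invertibly on $\Delta^-$.

For $1\le L\le6$, take $\mathfrak k=\mathfrak{so}(8-L)$, $q=0$, and $\beta$ in the complementary $\mathfrak{so}(L)$. Then $(\Delta^-)^{\mathfrak k}=0$, so $G=Spin(8-L)\ltimes\mathbb R^8$. The number $N$ is the dimension of the kernel of $\beta$ on $\mathbb R^L$. This realises all twelve non-compact types with $L\le6$ and $L-N$ even.

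Next let $\mathfrak k$ be the Lie algebra of $G_2$, $SU(3)$ or $SU(2)$ in (1.1). Each summand of $\mathcal P^+$ has dimension $L/2$.

- With $\beta=q=0$ we get the three types with $N=L$.
- With $\beta=0$ and $q\ne0$ we get $\mathcal K=\mathcal P^+\cap\ker X'$. These are $N=1$ for $G_2$, $2_a$ for $SU(3)$ and $4_a$ for $SU(2)$.
- For $SU(2)$, take $q=0$ and let $\beta$ rotate one two-plane of $(\Delta^+)^{\mathfrak k}$. Then $N=6$ and $\mathcal K$ contains a quaternionic line, so the type is $6_a$.

### 6.3 $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$

Take $V=\mathbb R^{1,1}\oplus\mathbb R^2\oplus\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, and let $\mathfrak k$ be the diagonal $\mathfrak{su}(2)$ or a $\mathfrak u(1)$ in it. Under the diagonal $\mathfrak{su}(2)$, each of $\Delta^\pm$ is two copies of $\mathbf 1\oplus\mathbf 3$. So $G=SU(3)$ in the first case and $G=SU(2)$ in the second.

Here $T_V^2=-|T_V|^2$. Choose $z\in\mathbb R^2$ with $4|z|^2=|T_V|^2$. Then $\mathcal A=z(1+\Pi)$, where $\Pi=zT_V/(2|z|^2)$ is an involution. If $z'\in\mathbb R^2$ is non-zero and orthogonal to $z$, then $zz'$ anticommutes with $\Pi$. Both operators preserve $\mathcal P^+\cap\ker X$ and $\mathcal P^+\cap\ker X'$, where $X,X'$ are the null directions of $\mathbb R^{1,1}$. Hence exactly half of each of these spaces is Killing.

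For $SU(3)$ the type is $2_b$, and adding a wave gives the non-compact type $(L,N)=(2,1)$. For $SU(2)$, the space $\mathcal K$ meets two distinct quaternionic lines in dimension two each. This rules out $4_a$ and $4_c$, so the type is $4_b$.

### 6.4 $Sp(2)/Sp(1)$

Write $\mathfrak{sp}(2)=\mathfrak{sp}(1)\oplus\mathfrak{sp}(1)'\oplus\mathbb H$. Take $\mathfrak d=\mathfrak l\oplus\mathfrak{sp}(2)\oplus\overline{\mathfrak{sp}(1)}$, where the bar reverses the sign of the inner product. Here $\mathfrak l$ is $\mathbb R^{2,1}$ with structure form $2\mu\nu$, so it is abelian for $\mu=0$ and $\mathfrak{sl}(2,\mathbb R)$ otherwise.

Let $\mathfrak k$ be the diagonal in $\mathfrak{sp}(1)\oplus\overline{\mathfrak{sp}(1)}$, and $V=\mathfrak l\oplus\mathfrak{sp}(1)'\oplus\mathbb H$. Then $G=SU(2)$. As $\mathfrak{sp}(1)'$ acts faithfully on $\mathbb H$, we have $U=\mathfrak{sp}(1)'$. Since $\mathcal A^2$ is a scalar, $\mathcal A$ has the form (5.3), with $v=z$ and with $a$ fixed by the metric of $\mathfrak{sp}(2)$.

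The choices $z=0$, $\mu=\pm a$ give the types $2$ and $6_b$. These are the geometries of the string backgrounds $AdS_3\times SO(5)/SO(3)$, whose $\mathcal N=1$ and $\mathcal N=3$ superconformal symmetries were found in [14].

The choice $\mu=0$, $z\in\mathfrak l$ with $|z|^2=a^2$ gives $4_c$. By (5.4), adding a wave along $X$ or along $X'$ then gives the non-compact types $(4,3)$ and $(4,1)$.

### 6.5 $\mathbb R^8$

A wave on flat space with a non-zero harmonic quadratic profile has type $(8,8)$. For $(8,4)$ take

$$\begin{aligned}
ds^2&=2dx^+dx^-+W(dx^-)^2+d\rho^2+ds^2(S^3)+dy_1^2+\dots+dy_4^2,\\
H&=2\,{\rm vol}(S^3),\qquad \Phi=\rho,\qquad W=e^{3\rho}\cos\vartheta+y_1^2+y_2^2-y_3^2-y_4^2,
\end{aligned}\tag{6.5}$$

where $\vartheta$ is the polar angle of the unit sphere. For $W=0$ this is the NS5-brane throat, which has $\hat R=0$. Since $\nabla^2\cos\vartheta=-3\cos\vartheta$, the profile solves (6.2). So $\mathcal P=\ker X$ and $\mathcal A=d\rho-{\rm vol}(S^3)$, and section 3.2 gives $N=4$.

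Sections 6.2 to 6.5 realise $19$, $3$, $5$ and $2$ types respectively. These are all 29 types with $L\le8$ in table 1.

## 7 Descendants and reduction of holonomy

It is stated in [2], and repeated in [3], that a solution with $dH=0$ whose holonomy is the whole non-compact group $G$ has $N=L$. We find that this has exactly one exception.

If $L\le6$ and $\mathfrak h$ is the whole Lie algebra of $G$, the null rotations force $\mathcal P^-\subseteq\Delta^-$. A two-plane rotation in $\mathfrak{spin}(8-L)$ acts invertibly on $\Delta^-$, so $\mathcal P^-=0$. Then (2.5) gives $N=L$, which confirms the statement.

For $G=\mathbb R^8$ it fails. In (6.5), the matrix $\hat\nabla_j\partial_iW$ at $\vartheta=0$ is

$${\rm diag}\big(9e^{3\rho},-e^{3\rho},-e^{3\rho},-e^{3\rho},2,2,-2,-2\big).$$

It is invertible, so by (6.3) the holonomy is exactly $\mathbb R^8$. Nevertheless $N=4<L$. By section 3.2 no other descendant has this holonomy.

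The argument of [2] treats the transverse part of $H$ as a parallel form. In this example only its wedge product with $e^-$ is parallel, and that form is invariant under $\mathbb R^8$.

## 8 Concluding remarks

The Bianchi identity and the field equations remove 26 of the 55 cases of [2] with $L\le8$, and the other 29 all occur. The list is the same with and without gauge fields. In particular, the possible numbers of supersymmetries are exactly

$$N=1,2,3,4,5,6,8,10,12,14,16 .$$

Our existence statements are local. The gauged models are defined where a certain determinant does not vanish, and we make no claim of completeness or compactness. Global assumptions can remove further types, as happens for $AdS_3$ backgrounds with six supersymmetries [16]. We have also not considered discrete quotients, or higher-derivative corrections that cannot be written in the form (2.2) and (2.3).

## Appendix A Integrability conditions

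For a one-form $\alpha$ and any form $\beta$, Clifford multiplication is $\alpha\beta=\alpha\wedge\beta+i_\alpha\beta$. The commutator with a two-form $\omega$ is the derivation determined by $[\omega,\alpha]=-2i_\alpha\omega$, and $\hat\nabla_A\beta=\nabla_A\beta-\frac14[i_AH,\beta]$. Put $\sigma=i^AH\wedge i_AH$ and $|H|^2=\frac16H_{ABC}H^{ABC}$. These rules give

$$\begin{gathered}
H^2=\sigma-|H|^2,\qquad \Gamma^A[i_AH,\alpha]=4i_\alpha H,\qquad \Gamma^A[i_AH,H]=4\sigma,\\
\Gamma^A[i_AH,F]=2[H,F]-2H_{BCD}F^{CD}\Gamma^B .
\end{gathered}\tag{A.1}$$

Let $\epsilon\in\mathcal P$. Multiplying $F\epsilon=0$ by $i_AF$ and by $F$, and using (2.2), we find

$$(i_AdH)\,\epsilon=2c(F_{AC},F_B{}^C)\Gamma^B\epsilon,\qquad dH\,\epsilon=\tfrac12c(F_{AB},F^{AB})\,\epsilon .\tag{A.2}$$

The first Bianchi identity [2] and the Ricci tensor of $\hat\nabla$ are

$$\hat R_{A[B,CD]}=-\tfrac13\hat\nabla_AH_{BCD}-\tfrac16dH_{ABCD},\qquad \hat R_{AB}\equiv\hat R_{CA,}{}^C{}_B=R_{AB}-\tfrac14H_{ACD}H_B{}^{CD}+\tfrac12\nabla^CH_{CAB}.$$

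Thus $E_{AB}=\hat R_{AB}+2\hat\nabla_A\partial_B\Phi+c(F_{AC},F_B{}^C)$. Multiplying $\hat R_{AB,CD}\Gamma^{CD}\epsilon=0$ by $\Gamma^B$ gives

$$\big(2\hat\nabla_AH+i_AdH+2\hat R_{AB}\Gamma^B\big)\epsilon=0 .$$

Substituting this and (A.2) into $\hat\nabla_A(\mathcal A\epsilon)=(\hat\nabla_Ad\Phi-\frac12\hat\nabla_AH)\epsilon$ yields the first identity of (2.4).

Next differentiate $F\epsilon=0$ covariantly and multiply by $\Gamma^A$. With $DF=0$ and (A.1),

$$\tfrac12[H,F]\epsilon=\big(D^AF_{AB}+\tfrac12H_{BCD}F^{CD}\big)\Gamma^B\epsilon .$$

Since $F\mathcal A\epsilon=[F,\mathcal A]\epsilon=(-2i_{d\Phi}F+\frac12[H,F])\epsilon$, the second identity follows.

Finally, (A.1) gives

$$\begin{aligned}
\Gamma^A\hat\nabla_A\mathcal A&=\nabla^2\Phi-i_{d\Phi}H-\tfrac12\big(dH+\nabla^Ai_AH-\sigma\big),\\
2\mathcal A^2&=2|d\Phi|^2-2i_{d\Phi}H+\tfrac12\big(\sigma-|H|^2\big).
\end{aligned}$$

Subtracting and using (A.2), we obtain $\Gamma^A\hat\nabla_A(\mathcal A\epsilon)=(2\mathcal A^2+Z-\frac12E_{AB}\Gamma^{AB})\epsilon$. Comparison with the first identity gives the third.

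## Appendix B Null gauged WZW geometries

We prove (6.1). Let $D$ be a Lie group with Lie algebra $\mathfrak d$, bi-invariant metric $g$, and closed three-form $H_D(a,b,b')=-\langle[a,b],b'\rangle$. Left-invariant vector fields are parallel for the associated connection with torsion.

Let $\xi_\alpha$ be a basis of $\mathfrak k$, and let $\ell_\alpha$ and $r_\alpha$ be the corresponding left- and right-invariant vector fields. As one-forms, they satisfy $d\ell_\alpha=i_{\ell_\alpha}H_D$ and $dr_\alpha=-i_{r_\alpha}H_D$. At $\gamma\in D$ set

$$m_{\alpha\beta}=g(\ell_\alpha,r_\beta)=\langle\xi_\alpha,{\rm Ad}_{\gamma^{-1}}\xi_\beta\rangle .$$

### B.1 The quotient

We first show that $m$ is invertible somewhere. The algebra $\mathfrak k$ is compact. Choose $p\in\mathfrak d$ such that the coadjoint stabiliser of $\langle p,\cdot\rangle|_{\mathfrak k}$ is a Cartan subalgebra $\mathfrak t$. Choose $x\in V$ with a non-zero component in every weight plane of $\mathfrak t$. By faithfulness, no non-zero element of $\mathfrak t$ annihilates $x$. At $\gamma^{-1}=\exp(\varepsilon x+\varepsilon^2p)$,

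$$m(\xi,\eta)=\varepsilon^2\Big(\langle p,[\eta,\xi]\rangle-\tfrac12\langle[\xi,x],[\eta,x]\rangle\Big)+O(\varepsilon^3).$$

Suppose that the leading term vanishes for all $\xi$. Taking $\xi=\eta$ gives $[\eta,x]=0$, because $[\eta,x]$ lies in the spacelike $\mathbb R^8$. The first term then gives $\eta\in\mathfrak t$, so $\eta=0$. Hence $m$ is invertible for small $\varepsilon\ne0$.

Where $m$ is invertible, the Killing vectors $\ell_\alpha,r_\alpha$ span an integrable distribution on which $g$ is non-degenerate. Let $M$ be a simply connected local leaf space, with the quotient metric. The orthogonal, or horizontal, space is identified isometrically with $V$ by

$$a\mapsto\tilde a=a-\theta^\alpha(a)\ell_\alpha,\qquad \theta^\alpha(a)\,m_{\alpha\beta}=g(a,r_\beta).\tag{B.1}$$

The two-form $\mathcal B=(m^{-1})^{\beta\alpha}\,\ell_\alpha\wedge r_\beta$ does not depend on the basis of $\mathfrak k$, and so is invariant under both actions. It satisfies $i_{\ell_\alpha}\mathcal B=-\ell_\alpha$ and $i_{r_\alpha}\mathcal B=r_\alpha$. Therefore

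$$H=H_D-d\mathcal B$$

is closed and annihilated by all $i_{\ell_\alpha}$ and $i_{r_\alpha}$, and it descends to $M$. On horizontal vectors $d\mathcal B$ vanishes, so there $H=H_D$.

A central $w\in V$ is horizontal, and as a one-form it is closed and bi-invariant. In particular $z=d\phi$ for a function $\phi$ on $M$. Since $\mathfrak k$ is unimodular, $\det m$ also descends to $M$, and we define

$$\Phi=\phi-\tfrac12\log|\det m| .$$

### B.2 Holonomy

Through (B.1), vector and spinor fields on $M$ correspond to functions $s$ on $D$, with values in $V$ or $S$, that satisfy $r_\alpha s=0$ and $\ell_\alpha s=-\xi_\alpha\cdot s$.

By O'Neill's formula and the horizontal equality $H=H_D$, the connection $\hat\nabla$ of $M$ is the horizontal part of that of $D$. The left-invariant fields $a$ and $\ell_\alpha$ in (B.1) are parallel on $D$. Hence $\hat\nabla_Qs$ is the ordinary derivative of $s$ along the horizontal lift of $Q$. This is a $\mathfrak k$-connection, and constant spinors in $S^{\mathfrak k}$ are parallel.

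Its curvature $\hat R(Q,Q')s$ is the derivative of $s$ along the vertical part of $[Q,Q']$. So $\hat R=-\mathcal F^\alpha\xi_\alpha$, where

$$\mathcal F^\alpha(Q,Q')\,m_{\alpha\beta}=g([Q,Q'],r_\beta)=H_D(r_\beta,Q,Q').$$

In the right-invariant trivialisation, the horizontal space is a complement of $\mathfrak k$ in $\mathfrak k^\perp$. The right-hand side is then, up to sign, the two-form by which $\xi_\beta$ acts on $\mathfrak k^\perp/\mathfrak k\cong V$. These two-forms are linearly independent by faithfulness. So the curvature spans $\mathfrak k$ at every point, which gives $\mathfrak h=\mathfrak k$ and $\mathcal P=S^{\mathfrak k}$.

### B.3 The dilatino operator

Let $\omega_\alpha(a,b)=\langle[\xi_\alpha,a],b\rangle$ on $V$. Evaluate $H_D$ on the vectors (B.1), using $\langle[\mathfrak k,\mathfrak k],\mathfrak k^\perp\rangle=0$. The result is

$$H=-T_V+\theta^\alpha\wedge\omega_\alpha .$$

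The derivative of $m$ along the left-invariant field $a\in V$ is

$$a(m_{\alpha\beta})=-g([\xi_\alpha,a],r_\beta)=-\theta^\delta([\xi_\alpha,a])\,m_{\delta\beta}.$$

Therefore $(d\Phi-z)(a)=\frac12\theta^\alpha([\xi_\alpha,a])$, that is,

$$d\Phi=z-\tfrac12\,i_{\theta^\alpha}\omega_\alpha .$$

For $\epsilon\in S^{\mathfrak k}$ we have $\omega_\alpha\epsilon=0$, so $(\theta^\alpha\wedge\omega_\alpha)\epsilon=-(i_{\theta^\alpha}\omega_\alpha)\epsilon$. The terms containing $\theta$ cancel in $d\Phi-\frac12H$, and $\mathcal A\epsilon=(z+\frac12T_V)\epsilon$.

Finally, a central $w\in V$ is $\hat\nabla$-parallel and closed, so $\nabla w=0$ and $i_wH=0$. The formula for $d\Phi$ gives $d\Phi(w)=\langle z,w\rangle$.
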